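\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\h}{\operatorname{h}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ag}{{\boldsymbol a}}
\newcommand{\bg}{{\boldsymbol b}}
\newcommand{\eg}{{\boldsymbol e}}
\newcommand{\mg}{{\boldsymbol m}}
\newcommand{\ug}{{\boldsymbol u}}
\newcommand{\xg}{{\boldsymbol x}}
\newcommand{\yg}{{\boldsymbol y}}
\newcommand{\Bg}{{\boldsymbol B}}
\newcommand{\Mg}{{\boldsymbol M}}
\newcommand{\gammag}{{\boldsymbol\gamma}}
\newcommand{\thg}{{\boldsymbol\theta}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
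\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Multiple roots of sparse polynomials]{Multiple roots of sparse
polynomials: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11C08; Secondary 11G50.}
\keywords{Sparse polynomial, multiple root, Weil height.}

\begin{abstract}
We give a short proof of the theorem of Amoroso, Sombra and Zannier
describing the multiple non-cyclotomic roots of polynomials with fixed
coefficients and varying exponents. The constants remain effective.

The original proof combines a Dobrowolski-type lower bound, a bounded
height theorem and the structure theorem for anomalous subvarieties.
None of these is needed here. The main step is a pigeonhole argument
modulo a power of one prime, followed by the product formula. Along the
way we reprove the theorem of Bombieri and Zannier that settled
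Schinzel's conjecture on common roots of sparse polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix the coefficients of a Laurent polynomial in one variable and let its
exponents vary. What can cause it to acquire a multiple root?

One cause is easy to see. If a Laurent polynomial $F(y_1,\dots,y_n)$ is
divisible by $P^2$, then $F(t^{\theta_1},\dots,t^{\theta_n})$ is divisible
by $P(t^{\theta_1},\dots,t^{\theta_n})^2$ for all integers $\theta_i$.
Amoroso, Sombra and Zannier proved that, for given coefficients, finitely
many such $F$ account for every multiple root that is not a root of unity.
The purpose of this note is to prove their theorem by elementary means.

In the statement, $|\cdot|$ is the maximum norm and $\mu_\infty$ is the
group of roots of unity. An integer matrix with $N$ rows is
\emph{primitive} if adding columns to it produces an element of
$\SL_N(\Z)$.

\begin{theorem}[{\cite[Theorem 1.1]{ASZ}}]\label{main}
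For $N\ge1$ and $\gammag=(\gamma_0,\dots,\gamma_N)\in\Qb^{N+1}$, one can
effectively compute a constant $C=C(N,\gammag)$ with the following
property. Suppose that $\ag\in\Z^N$, that
\[
f_\ag=\gamma_0+\gamma_1t^{a_1}+\cdots+\gamma_Nt^{a_N}
\]
is not the zero polynomial, and that
$\xi\in\Qb^\times\setminus\mu_\infty$ is a multiple root of $f_\ag$. Then
there are an integer $k$ with $1\le k\le N-1$ and vectors
$\bg_1,\dots,\bg_N,\thg\in\Z^{N-k}$ for which
\begin{enumerate}
\item\label{m1} $|\bg_i|\le C$ for all $i$, and $|\thg|\le C|\ag|$;
\item\label{m2} the matrix $\Bg$ with rows $\bg_1,\dots,\bg_N$ is
primitive, and $\ag=\Bg\thg$;
\item\label{m3} $F=\gamma_0+\gamma_1\yg^{\bg_1}+\cdots+\gamma_N\yg^{\bg_N}$
has a multiple factor $P$ in $\Qb[y_1^{\pm1},\dots,y_{N-k}^{\pm1}]$ with
$P(\xi^{\theta_1},\dots,\xi^{\theta_{N-k}})=0$.
\end{enumerate}
\end{theorem}

In particular, the vectors $\ag$ in question lie in finitely many proper
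subspaces of $\Q^N$. Roots of unity have to be excluded, as the family
$(1-t^{a_1})(1-t^{a_2})$ shows \cite[Example 1.2]{ASZ}.

The core of our proof is a statement on common zeros of bounded height,
which is uniform in the heights of the equations (Theorem~\ref{common}).
It is proved by removing one variable at a time. Given two coprime
equations, a resultant gives one equation in fewer variables, and a
congruence gives a second one. Thanks to the uniformity, the statement
applies to a polynomial and its derivative. This yields a dichotomy for
multiple roots (Theorem~\ref{dichotomy}), and Theorem~\ref{main} follows
by iterating it. We state these two results and compare them with earlier
work in \S\,\ref{statements}, and prove them in \S\,\ref{proof-common} and
\S\,\ref{proof-dichotomy}. The iteration is carried out in
\S\,\ref{proof-main}.

\section{Common zeros and multiple roots on 1-parameter subgroups}
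\label{statements}

We begin with notation. Divisibility and irreducibility refer to the
factorial ring $\Qb[\yg^{\pm1}]=\Qb[y_1^{\pm1},\dots,y_n^{\pm1}]$, whose
units are the nonzero multiples of monomials. The \emph{exponents} of
$P=\sum c_\mg\yg^\mg$ are the elements of
$\supp(P)=\{\mg\in\Z^n\mid c_\mg\ne0\}$. For $P\neq0$, the \emph{width}
of $P$ in the direction $\ug\in\Z^n$ is
\[
w_\ug(P)=\max\{\langle\mg-\mg',\ug\rangle\mid\mg,\mg'\in\supp(P)\}.
\]
Widths add under multiplication, and only units have width zero in every
direction. It follows that
\begin{equation}\label{support}
P\mid Q\ \text{ and }\ \supp(Q)\subseteq\supp(P)
\quad\Longrightarrow\quad Q\in\Qb\cdot P.
\end{equation}

For a place $v$ of a number field $E$, let $|\cdot|_v$ extend the usual or
a $p$-adic absolute value of $\Q$, and put $d_v=[E_v:\Q_v]/[E:\Q]$. For
$\beta\in E^\times$, the product formula and the Weil height read
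\[
\sum_vd_v\log|\beta|_v=0,\qquad
\h(\beta)=\sum_vd_v\log\max(1,|\beta|_v).
\]
Sums over $v$ are taken in any number field containing the numbers
involved.

Throughout, $\xi\in\Qb^\times\setminus\mu_\infty$, $\thg\in\Z^n$, and
\[
\xg=\xi^\thg=(\xi^{\theta_1},\dots,\xi^{\theta_n})\in\Gm^n,
\qquad\text{so that}\qquad
\h(\xg^\mg)=|\langle\mg,\thg\rangle|\,\h(\xi).
\]
A \emph{relation} of $\thg$ is a nonzero $\bg\in\Z^n$ with
$\langle\bg,\thg\rangle=0$, and its \emph{size} is $|\bg|$. No constant
below depends on $\xi$ or on $\thg$.

Besides the product formula and basic algebra (Gauss's lemma, resultants,
effective factorization), we use three classical facts.
\begin{itemize}
\item \emph{Northcott and Kronecker} \cite[Chapter 1]{BG}. For each
$\kappa\ge1$ there is a computable $\varepsilon(\kappa)>0$ such that every
element of $\Qb^\times\setminus\mu_\infty$ of degree at most $\kappa$ has
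height at least $\varepsilon(\kappa)$. In particular $\h(\xi)>0$.
\item \emph{Dirichlet.} For $\boldsymbol\alpha\in\R^n$ and an integer
$M\ge1$, there are an integer $1\le q\le M^n$ and $\ug\in\Z^n$ with
$|q\boldsymbol\alpha-\ug|\le1/M$.
\item \emph{B\'ezout.} The common zero set of two polynomials of total
degree at most $d$ has at most $d^2$ irreducible components.
\end{itemize}

The starting point of \cite{ASZ} is the following result, conjectured by
Schinzel and proved by Bombieri and Zannier \cite[Appendix]{Sch}. A second
proof, which also covers torsion translates, is in
\cite[Theorem 4.1]{BMZ}. We do not assume it: it is reproved in
\S\,\ref{proof-dichotomy}.

\begin{theorem}[Bombieri--Zannier]\label{BZ}
Let $P,Q\in\Qb[\yg^{\pm1}]$ be nonzero and coprime. If $P(\xg)=Q(\xg)=0$,
then $\thg$ has a relation of size at most an effectively computable
constant $C_1(P,Q)$.
\end{theorem}

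This does not suffice for multiple roots, because the coefficients of the
derivative of $P(t^\thg)$ grow with $\thg$. Amoroso, Sombra and Zannier
therefore prove a variant that keeps track of the height of the equations
\cite[Theorem 2.3]{ASZ}. It rests on the relative Dobrowolski bound
\cite{AZ}, on a quantitative form of the bounded height theorem of
\cite[Appendix]{Sch}, and on the structure theorem for anomalous
subvarieties \cite{BMZ}. They pass from there to Theorem~\ref{main}
through a gcd algorithm and an analysis of vanishing subsums.

We put the height condition on the point instead. The heights of the
equations then play no role.

\begin{theorem}\label{common}
For integers $n,\delta\ge1$, one can effectively compute a constant
$C_2(n,\delta)$ with the following property. Let $\K$ be a number field of
degree at most $\delta$, and let $P_1,\dots,P_\ell\in\K[\yg^{\pm1}]$ be
nonzero Laurent polynomials that vanish at $\xg$ and have no common
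irreducible factor. Suppose that every exponent $\mg$ of every $P_i$
satisfies
\begin{equation}\label{bounded}
|\mg|\le\delta\quad\text{and}\quad\h(\xg^\mg)\le\delta.
\end{equation}
Then $\thg$ has a relation of size at most $C_2(n,\delta)$.
\end{theorem}

\begin{example}
An example of Schinzel, recalled in \cite[\S\,2]{ASZ}, shows that the
second condition in \eqref{bounded} is needed. For $a\ge1$, the
polynomials $y_1-2$ and $y_2-2^a$ vanish at $2^\thg$ with $\thg=(1,a)$,
and every relation of $\thg$ has size at least $a$.
\end{example}

A vanishing sum with fixed coefficients always splits into vanishing
subsums that satisfy \eqref{bounded} up to monomial factors. This leads
to the next result.

\begin{theorem}\label{dichotomy}
For every nonzero $F\in\Qb[\yg^{\pm1}]$, one can effectively compute a
constant $C_3(F)$ with the following property. If $\xi$ is a multiple root
of $F(t^\thg)$, then $\thg$ has a relation of size at most $C_3(F)$, or
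$F$ has a multiple irreducible factor that vanishes at $\xg$.
\end{theorem}

Several ideas in the proofs are borrowed. Using Dirichlet's theorem to
turn a point of bounded height into one of small height is the strategy of
Habegger \cite{Hab} and Viada \cite{Via}, who then appeal to nearly optimal
Bogomolov-type bounds such as \cite{AD03}. Lemma~\ref{second} takes the
place of those bounds. Its Frobenius congruence goes back to Dobrowolski
\cite{Dob}, and was applied to small points on subvarieties by Bombieri and
Zannier \cite{BZ}. Comparing the degree of an auxiliary polynomial with
that of the torsion translates of a hypersurface is in the spirit of
Amoroso and David \cite{AD00}. For height bounds from auxiliary polynomials
congruent to a given one, see also \cite{Sam}. The splitting into subsums
is Lenstra's gap principle \cite{Len}. The derivation $\Delta$ of
\S\,\ref{proof-dichotomy} is taken from \cite{ASZ}, and the descent of
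\S\,\ref{proof-main} from \cite{ALS,ASZ}.

What appears to be new is the construction in Lemma~\ref{second}. It works
modulo a prime power, on sumsets of the support of the given equation, and
so needs only one prime and no bound on the coefficients.

\section{Proof of Theorem~\ref{common}}\label{proof-common}

We first show how one equation, whose monomials have small height at
$\xg$, gives rise to a second one. For a finite set $A\subset\Z^n$
containing $0$, let $A_j$ be the set of sums of $j$ elements of $A$, with
repetitions allowed. Thus $\{0\}=A_0\subseteq A_1\subseteq\cdots$ and
$A_i+A_j=A_{i+j}$.

\begin{lemma}\label{second}
Let $n,\kappa\ge1$ be integers. The following holds for all primes $p$
larger than an effectively computable constant $p_0(n,\kappa)$. Let
$R\in\Qb[\yg^{\pm1}]$ be irreducible, with constant term $1$ and with
coefficients in a number field of degree at most $\kappa$. Put
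$A=\supp(R)$, and suppose that $R(\xg)=0$ and
\begin{equation}\label{small}
|\mg|\le p^{4n}\quad\text{and}\quad\h(\xg^\mg)\le p^{-2}
\qquad\text{for all }\mg\in A.
\end{equation}
Then $A$ contains a relation of $\thg$, or there is $S\in\Z[\yg^{\pm1}]$
supported on $A_{p^2}$ with $S(\xg)=0$ and $R\nmid S$.
\end{lemma}

\begin{proof}
Let $\Lambda\ne0$ be the lattice generated by $A$. If it has rank $1$,
then $R$ is a Laurent polynomial in a single monomial. Being irreducible
over $\Qb$, it has the form $1-c\yg^\bg$. Then $\xg^\bg=1/c$ has degree at
most $\kappa$ and height at most $p^{-2}$. Once
$p^{-2}<\varepsilon(\kappa)$, it is a root of unity, and so $\bg$ is a
relation of $\thg$. From now on, $\Lambda$ has rank at least $2$.

\smallskip\noindent\emph{Construction of $S$.}
Put $T=6n^2+1$, $r=\kappa T$ and $s_j=\#A_j$. For $j<p$ we have
$s_j\le(2jp^{4n}+1)^n\le p^{T-1}$. If $p$ is large, there is a $j$ with
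$r\le j<p$ and
\begin{equation}\label{count}
2^{s_j}>p^{T(s_j-s_{j-r})}.
\end{equation}
Otherwise $s_{j-r}\le\bigl(1-1/(T\log_2p)\bigr)s_j$ for all these $j$, and
hence
\[
1=s_0\le\Bigl(1-\frac1{T\log_2p}\Bigr)^{\lfloor(p-1)/r\rfloor}p^{T-1},
\]
whereas the right-hand side tends to $0$ as $p\to\infty$. Fix such a $j$.

Let $H$ be the norm of $R$ down to $\Q$, scaled to have coprime integer
coefficients. It vanishes at $\xg$ and is supported on $A_\kappa$. By
Gauss's lemma, multiplication by $H^T$ induces an injection
\[
(\Z/p^T\Z)^{A_{j-r}}\longrightarrow(\Z/p^T\Z)^{A_j},
\]
whose cokernel therefore has $p^{T(s_j-s_{j-r})}$ elements. By
\eqref{count}, two distinct polynomials supported on $A_j$ with
coefficients in $\{0,1\}$ have the same class in this cokernel. Their
difference $G\ne0$ has coefficients in $\{0,\pm1\}$, and
\[
G=H^TU+p^TU'
\]
with $U,U'\in\Z[\yg^{\pm1}]$ supported on $A_{j-r}$ and $A_j$
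respectively. Writing $\yg^p=(y_1^p,\dots,y_n^p)$, we set $S=G(\yg^p)$.

\smallskip\noindent\emph{$S$ vanishes at $\xg$.}
By Fermat's little theorem, $H(\yg^p)=H^p+pW$ with $W\in\Z[\yg^{\pm1}]$
supported on $A_{p\kappa}$. Since $H(\xg)=0$, we obtain
\[
S(\xg)=p^TZ(\xg),\qquad\text{where }
Z=W^T\,U(\yg^p)+U'(\yg^p)\in\Z[\yg^{\pm1}].
\]
Both $S$ and $Z$ are supported on $A_{pj}\subseteq A_{p^2}$. For $\mg$ in
this set, \eqref{small} gives $|\langle\mg,\thg\rangle|\le1/\h(\xi)$, and
so
\[
\log|\xg^\mg|_v\le\lambda_v:=\frac{\bigl|\log|\xi|_v\bigr|}{\h(\xi)},
\qquad\text{with }\sum_vd_v\lambda_v=2.
\]
Suppose that $S(\xg)\neq0$. As $S$ has at most $p^{T-1}$ terms, with
coefficients $\pm1$, we have $\log|S(\xg)|_v\le(T-1)\log p+\lambda_v$ at
the archimedean places. At the other places, $S(\xg)=p^TZ(\xg)$ gives
$\log|S(\xg)|_v\le T\log|p|_v+\lambda_v$. The product formula yields
\[
0\le(T-1)\log p-T\log p+2,
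\]
which is false for $p\ge11$.

\smallskip\noindent\emph{$R$ does not divide $S$.}
There are at least $p^2$ characters $\chi\colon\Lambda\to\Qb^\times$ with
$\chi^p=1$. Each extends to $\Z^n$, since $\Qb^\times$ is divisible, and
then defines a ring automorphism $\yg^\mg\mapsto\chi(\mg)\yg^\mg$. This
automorphism fixes $S$, whose exponents lie in $p\Lambda$. It maps $R$ to
an irreducible polynomial $R_\chi$ with support $A$ and constant term $1$.
The $R_\chi$ are distinct because $A$ generates $\Lambda$, so they are
pairwise coprime by \eqref{support}. If $R$ divided $S$, so would their
product. For a direction $\ug$ with $w_\ug(R)>0$, we would get
\[
p^2\,w_\ug(R)\le w_\ug(S)\le pj\,w_\ug(R),
\]
contradicting $j<p$.
\end{proof}

We turn to Theorem~\ref{common}. Let $P=P_1$, and let $Q$ be an integer
linear combination of the $P_i$ that is coprime to $P$. One exists because
each irreducible factor of $P$ rules out only a proper subspace of
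coefficient vectors. It is enough to treat the pair $P,Q$, and we may
assume $\thg\ne0$.

We argue by induction on $n$, for all $\delta$ at once. For $n=1$ there is
nothing to prove, since coprime polynomials in one variable have no common
zero. Let $n\ge2$.

\subsection*{Case 1: the exponents of $P$ and $Q$ do not span $\Q^n$}
Choose a basis $\eg_1,\dots,\eg_n$ of $\Z^n$ whose first $n-1$ vectors
generate a lattice containing these exponents. Only finitely many sets of
exponents are possible, so the basis can be taken from a finite list
computable from $n$ and $\delta$. Now $P$ and $Q$ are coprime Laurent
polynomials in $\yg^{\eg_1},\dots,\yg^{\eg_{n-1}}$. The inductive
hypothesis, with a larger $\delta$, gives a relation $\bg'$ of
$(\langle\eg_i,\thg\rangle)_{i<n}$. Then $\sum_{i<n}b'_i\eg_i$ is a
relation of $\thg$, of size effectively bounded in terms of $n$ and
$\delta$.

\subsection*{Case 2: the exponents span $\Q^n$}
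We reduce to Case 1 by replacing $P,Q$ with a new pair $R,S$. By
\eqref{bounded} and Cramer's rule,
\[
|\thg|\,\h(\xi)\le n!\,\delta^n.
\]
Put $\kappa=4n^2\delta^3$, and let $p$ be the least prime larger than both
$p_0(n,\kappa)$ and $8n^2n!\,\delta^{n+2}$. Dirichlet's theorem provides an
integer $1\le q\le p^{3n}$ and $\ug\in\Z^n$ with
\[
\Bigl|\frac{q\,\thg}{|\thg|}-\ug\Bigr|\le p^{-3}.
\]
In particular $|\ug|=q$.

We eliminate the direction $\ug$. There is a nonzero
$R_0\in\K[\yg^{\pm1}]$ in the ideal $(P,Q)$ such that
\begin{equation}\label{resultant}
w_\ug(R_0)=0\qquad\text{and}\qquad
|\mg|\le4n\delta^2q\quad\text{for all }\mg\in\supp(R_0).
\end{equation}
Indeed, if $w_\ug(P)=0$, take $R_0=P$. Otherwise substitute
$y_i\mapsto z^{u_i}y_i$ in $P$ and $Q$. This is an automorphism of
$\Qb[\yg^{\pm1},z^{\pm1}]$, so it preserves coprimality. After
multiplication by powers of $z$, we have two coprime polynomials in $z$
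with nonzero constant terms, of degrees $w_\ug(P),w_\ug(Q)\le2n\delta q$.
Let $R_0\ne0$ be their resultant in $z$. It lies in the ideal that they
generate, and setting $z=1$ gives $R_0\in(P,Q)$. The Sylvester determinant
gives the bound on its exponents. Finally, up to factors that are powers of
$\lambda$, the substitution $y_i\mapsto\lambda^{u_i}y_i$ acts on the two
polynomials as $z\mapsto\lambda z$. It therefore multiplies $R_0$ by a
power of $\lambda$, which means that $w_\ug(R_0)=0$.

Let $V$ be an irreducible component over $\Qb$ of $\{P=Q=0\}\subset\Gm^n$
that contains $\xg$. By B\'ezout's theorem there are at most $(2n\delta)^2$
components, and $\Gal(\Qb/\K)$ permutes them. Hence $V$ is stable under
$\Gal(\Qb/\K')$ for a field $\K'\supseteq\K$ with $[\K':\Q]\le\kappa$.

Since $R_0$ vanishes on $V$, so does one of its irreducible factors $R$,
which we normalize to have constant term $1$. By \eqref{resultant} and the
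additivity of widths, every exponent $\mg$ of $R$ satisfies
$\langle\mg,\ug\rangle=0$ and $|\mg|\le8n\delta^2q\le p^{4n}$. Consequently
\[
\h(\xg^\mg)
=\frac{|\thg|\,\h(\xi)}{q}\,
 \Bigl|\Bigl\langle\mg,\frac{q\,\thg}{|\thg|}-\ug\Bigr\rangle\Bigr|
\le\frac{n!\,\delta^n}{q}\cdot\frac{8n^2\delta^2q}{p^3}\le p^{-2}.
\]
Thus $A=\supp(R)$ satisfies \eqref{small}. If $A$ contains a relation of
$\thg$, we are done. Otherwise we choose $S$ as follows.
\begin{itemize}
\item If $R$ has coefficients in $\K'$, take $S$ from Lemma~\ref{second}.
\item If not, take a conjugate $S\ne R$ of $R$ over $\K'$. It vanishes on
$V$, hence at $\xg$. By \eqref{support}, the distinct conjugates of $R$
over $\K'$ are pairwise coprime. They all divide $R_0$, so comparing widths
in a coordinate direction shows that there are at most $p^{4n}$ of them.
\end{itemize}
Either way, $R$ and $S$ are coprime, vanish at $\xg$, and have coefficients
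in a field of degree at most $\kappa p^{8n}$. Their exponents lie in
$A_{p^2}$, and so satisfy
\[
\langle\mg,\ug\rangle=0,\qquad|\mg|\le p^{4n+2},\qquad\h(\xg^\mg)\le1.
\]
Case 1 applies to $R,S$ with $\kappa p^{8n}$ in place of $\delta$. Since
$\kappa$ and $p$ are computable from $n$ and $\delta$, this proves the
theorem.\qed

\section{Proof of Theorem~\ref{dichotomy}}\label{proof-dichotomy}

Condition \eqref{bounded} comes from the gap principle of \cite{Len}, whose
short proof we include.

\begin{lemma}\label{gap}
For every nonzero $P\in\Qb[\yg^{\pm1}]$ there is a computable constant
$\eta(P)$ with the following property. If $P(\xg)=0$, then the terms of $P$
can be partitioned into subsums, called \emph{blocks}, such that each block
vanishes at $\xg$ and $\h(\xg^{\mg-\mg'})\le\eta(P)$ for any two exponents
$\mg,\mg'$ of the same block.
\end{lemma}

\begin{proof}
Write $P=\sum_{i=1}^sc_i\yg^{\mg_i}$, ordered so that the integers
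$e_i=\langle\mg_i,\thg\rangle$ are nondecreasing. Put
$M_v=\sum_i|c_i|_v$ for archimedean $v$ and $M_v=\max_i|c_i|_v$ for the
other places, and let $\eta_0=\sum_vd_v\log M_v\ge0$. For $1\le i<s$,
consider
\[
\beta_i=\sum_{j\le i}c_j\xi^{e_j-e_i}=-\sum_{j>i}c_j\xi^{e_j-e_i}.
\]
Using the first expression when $|\xi|_v\ge1$ and the second when
$|\xi|_v<1$, we find
\[
|\beta_i|_v\le M_v\min(1,|\xi|_v)^{e_{i+1}-e_i}.
\]
If $\beta_i\ne0$, the product formula gives
$(e_{i+1}-e_i)\h(\xi)\le\eta_0$. It remains to cut the sum after each index
$i$ with $\beta_i=0$, and to take $\eta(P)=s\eta_0$.
\end{proof}

After division by one of its monomials, each block of $P$ satisfies
\eqref{bounded} with a $\delta$ computable from $P$. If $P$ and $Q$ are
coprime and vanish at $\xg$, their blocks taken together have no common
irreducible factor. Applying Theorem~\ref{common} to these blocks proves
Theorem~\ref{BZ}.

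Now let $\xi$ be a multiple root of $F(t^\thg)$. Fix a factorization of $F$
into a unit and irreducible polynomials with nonzero constant terms, and
let $P$ be a factor that vanishes at $\xg$. If $P^2\mid F$, we are done. If
a factor coprime to $P$ also vanishes at $\xg$, Theorem~\ref{BZ} gives the
required relation. We may thus assume that $F/P$ does not vanish at $\xg$.
Then the derivative of $P(t^\thg)$ vanishes at $\xi$. With
$P=\sum c_\mg\yg^\mg$, this says that
\[
\Delta P:=\sum_\mg\langle\mg,\thg\rangle\,c_\mg\yg^\mg
\]
vanishes at $\xg$. If $\Delta P$ is the zero polynomial, any nonzero
exponent of $P$ is a relation of $\thg$. Assume that $\Delta P\ne0$, and
split $P$ into blocks.

If there are several blocks, the irreducible polynomial $P$ divides none of
them, by \eqref{support}. As their sum is $P$, they have no common
irreducible factor, and Theorem~\ref{common} applies to them.

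If there is a single block, then $P$ itself satisfies \eqref{bounded},
because $0\in\supp(P)$. The support of $\Delta P$ lies in
$\supp(P)\setminus\{0\}$. Hence $\Delta P$ satisfies \eqref{bounded} too,
and it is coprime to $P$ by \eqref{support}. Its coefficients lie in the
field generated by those of $P$, so Theorem~\ref{common} applies to $P$ and
$\Delta P$.

In each case $\thg$ has a relation whose size is effectively bounded in
terms of the finitely many factors of $F$.\qed

\section{Proof of Theorem~\ref{main}}\label{proof-main}

For an integer $N\times n$ matrix $\Bg$ with rows $\bg_1,\dots,\bg_N$, put
\[
F_\Bg=\gamma_0+\gamma_1\yg^{\bg_1}+\cdots+\gamma_N\yg^{\bg_N}.
\]
We define finite sets $\mathcal B_N,\dots,\mathcal B_1$, where
$\mathcal B_n$ consists of $N\times n$ matrices. The set $\mathcal B_N$
contains only the identity. Suppose that $\mathcal B_n$ is defined and
$n\ge2$. For each nonzero $\bg\in\Z^n$, fix a matrix $\Mg_\bg$ whose $n-1$
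columns form a basis of $\bg^\perp\cap\Z^n$, and set
\[
\mathcal B_{n-1}=\{\Bg\Mg_\bg\mid\Bg\in\mathcal B_n,\ F_\Bg\ne0,\
0<|\bg|\le C_3(F_\Bg)\}.
\]
These sets are computable from $N$ and $\gammag$. By induction, the columns
of each $\Bg\in\mathcal B_n$ form a basis of a direct summand of $\Z^N$.
For $n<N$ we can therefore complete $\Bg$ to a matrix
$\widetilde\Bg\in\SL_N(\Z)$, changing the sign of an added column if
necessary. Let $C$ bound the operator norms, for the maximum norm, of all
the matrices $\widetilde\Bg$ and $\widetilde\Bg^{-1}$.

Given $\ag$ and $\xi$ as in the theorem, let $n\ge1$ be least such that
$\ag=\Bg\thg$ for some $\Bg\in\mathcal B_n$ and $\thg\in\Z^n$. Then
$F_\Bg(t^\thg)=f_\ag$, so $F_\Bg\ne0$. Moreover, $\thg$ has no relation of
size at most $C_3(F_\Bg)$. For $n\ge2$ this follows from the minimality of
$n$. For $n=1$ it holds because $f_\ag$ is not constant, so that
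$\thg\ne0$.

By Theorem~\ref{dichotomy}, $F_\Bg$ has a multiple irreducible factor $P$
with $P(\xi^\thg)=0$, which is \eqref{m3}. This forces $n<N$, since
$\gamma_0+\gamma_1y_1+\cdots+\gamma_Ny_N$ has width at most $1$ in each
coordinate direction and hence no multiple factor. Thus $k=N-n$ satisfies
$1\le k\le N-1$, and \eqref{m2} holds. Finally, $\Bg$ is a submatrix of
$\widetilde\Bg$, and $\thg$ consists of the first $n$ coordinates of
$\widetilde\Bg^{-1}\ag$. This gives \eqref{m1}.\qed

\end{document}
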